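# A criterion for maximally entangled states of any number of qubits

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** The averaged balanced purity of a nine-qubit pure state is at least 1/14. We extend this criterion to every number $n\ge7$ of qubits, with an explicit lower bound and a necessary and sufficient condition for equality. The bound is attained for $n=14,15,16,17,18,21,28,29,30$, which determines the minimum over all pure states at these sizes. For example, the minima for 15, 16 and 17 qubits are 1/104, 1/156 and 1/208. For large $n$, the minimum equals the purity of a random state up to a relative error $O(n^{-1/2}(27/32)^{n/6})$. This completes the proof that threshold entanglement sharing states do not exist for any $n\ge26$.

## 1. Introduction

A maximally multipartite entangled state (MMES) is a pure state that minimizes $\pi_{ME}$, the purity averaged over all subsystems of $\lfloor n/2\rfloor$ qubits [1,2]. A state is $k$-uniform if all its $k$-qubit marginals are completely mixed. The trivial bound $\pi_{ME}\ge2^{-\lfloor n/2\rfloor}$ is attained only for $n=2,3,5,6$ [2,3], so other sizes need a separate argument.

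The eight-qubit minimum is 3/35 [4]. For nine qubits, Zha, Ahmed, Zhang and Zhang [5] wrote $\pi_{ME}$ as 1/14 plus nonnegative terms, and gave a state for which those terms vanish. More recently, Lewis [6] obtained the seven-qubit minimum 121/917, and Zhang, Han and Zhang [7,8] treated the minimum for ten and twelve qubits.

Three kinds of result are available for larger systems. Self-dual codes give upper bounds on the minimum [2,9]. Rico et al. [10] obtained lower bounds by solving a linear program by computer for each $n\le200$. Finally, Ref. [8] proves that the ratio of the minimum to the random-state average tends to one; its main text states this limit without a rate.

In this note we derive one identity that holds for all $n$ and contains the identity of Ref. [5]. It gives the exact minimum for nine sizes above twelve qubits, where to our knowledge no exact minimum had been established. It also gives an explicit exponential rate for the limit of Ref. [8].

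The starting idea is due to Rains [11,12], who bounded the distance of codes by determining some coefficients of an enumerator from its low weights and others from its shadow. The codes we use are also known. The new steps are the closed evaluation of the resulting expression for $\pi_{ME}$, the proof that its coefficients are positive, and the consequences just listed.

## 2. Criterion of Maximally Entangled $n$-Qubit States

For a pure state $|\psi\rangle$, let $\pi_A=\mathrm{Tr}\rho_A^2$ and

$$\pi_{ME}=\binom{n}{\lfloor n/2\rfloor}^{-1}\sum_{|A|=\lfloor n/2\rfloor}\pi_A. \tag{1}$$

We use two families of invariants,

$$C_j=\sum_{\mathrm{wt}(P)=j}\langle\psi|P|\psi\rangle^2,\qquad S_j=\sum_{|T|=j}\langle\psi|^{\otimes2}\prod_{i\in T}(1+V_i)\prod_{i\notin T}(1-V_i)\,|\psi\rangle^{\otimes2}. \tag{2}$$

Here $P$ runs over Pauli strings, and $V_i$ swaps the two copies of qubit $i$. We have $C_0=1$ and $C_j\ge0$, and the state is $k$-uniform exactly when $C_1=\dots=C_k=0$. The $S_j$ are the shadow coefficients [11]. They are nonnegative because the operators $1\pm V_i$ are positive and commute.

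Put $U(x,y)=\sum_A\pi_Ax^{n-|A|}y^{|A|}$. The purity $\pi_A$ equals $2^{-|A|}\sum_{\mathrm{supp}P\subseteq A}\langle P\rangle^2$, and it also equals the expectation of $\prod_{i\in A}V_i$. Hence

$$W(y):=\sum_jC_jy^j=U(1-y,2y),\qquad \sum_jS_jy^j=U(1+y,y-1). \tag{3}$$

**An identity for even $n$.** Let $n=2m$. Complementary subsystems have equal purity, so $U$ is symmetric and can be expanded as

$$U(x,y)=\sum_{l=0}^m g_l\Big(\frac{x+y}{2}\Big)^{2l}(xy)^{m-l}.$$

Write $\gamma_l=4^{-l}\binom{2l}{l}$ and $u=8y(1-y)/(1+y)^2$. Equations (1) and (3) become

$$\binom{2m}{m}\pi_{ME}=\sum_l\gamma_lg_l, \tag{4}$$

$$W(y)=[2y(1-y)]^m\sum_lg_lu^{-l}, \tag{5}$$

and $\sum_jS_jy^j=\sum_l(-1)^{m-l}g_l\,y^{2l}(1-y^2)^{m-l}$. Thus $S_j=0$ for odd $j$. Expanding $y^{2k}=y^{2k}[y^2+(1-y^2)]^{m-k}$ gives

$$(-1)^{m-l}g_l=\sum_{k=0}^{l}\binom{m-k}{l-k}S_{2k}. \tag{6}$$

Fix $1\le s\le m$. We evaluate the terms $l<s$ of Eq. (4) by Eq. (6), and the terms $l\ge s$ by Eq. (5).

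For the latter, let $T(u)=\sum_{l=s}^\infty\gamma_lu^l$. Near $y=0$,

$$\sqrt{1-u}=\frac{1-3y}{1+y},\qquad \frac{du}{u}=\frac{\sqrt{1-u}}{y(1-y)}\,dy.$$

Define $I=\sqrt{1-u}\,T(u)$ and $F(y)=(1-y)^{-m-1}I$. A change of variable in the residue gives

$$\sum_{l\ge s}\gamma_lg_l=\operatorname{Res}_{u=0}\,T(u)\sum_lg_lu^{-l}\,\frac{du}{u}=2^{-m}\,[y^m]\,W(y)F(y). \tag{7}$$

The recurrence $(l+1)\gamma_{l+1}=(l+\frac12)\gamma_l$ implies $(1-u)T'-T/2=s\gamma_su^{s-1}$. Therefore $dI/dy=s\gamma_su^s/[y(1-y)]$. It follows that $(1-y)F'-(m+1)F=R$, where

$$R(y)=\sum_kR_ky^k=2^ss\binom{2s}{s}\frac{y^{s-1}}{(1-y)^{e}(1-y^2)^{2s}},\qquad e=m+1-3s. \tag{8}$$

In terms of coefficients, $(k+1)F_{k+1}=(m+k+1)F_k+R_k$ and $F_0=0$. The solution is $F_k=\binom{m+k}{m}\Phi_k$, with

$$\Phi_k=\sum_{i<k}R_i\beta_i,\qquad \beta_i=\frac{i!\,m!}{(m+i+1)!}. \tag{9}$$

Combining Eqs. (4), (6) and (7), every pure state of $2m$ qubits satisfies

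$$\boxed{\ \binom{2m}{m}\pi_{ME}=2^{-m}\sum_{j=0}^{m-s}\binom{2m-j}{m}\Phi_{m-j}\,C_j+\sum_{k=0}^{s-1}\sigma_kS_{2k}\ } \tag{10}$$

where

$$\sigma_k=\sum_{l=k}^{s-1}(-1)^{m-l}\gamma_l\binom{m-k}{l-k}. \tag{11}$$

**Signs of the coefficients.** Suppose that $e\ge0$ or $e=-2$. We show that

$$\Phi_k>0\ \ (s\le k\le m),\qquad\text{and, if $m-s$ is odd,}\quad\sigma_k>0\ \ (0\le k<s). \tag{12}$$

If $e\ge0$, then all $R_i\ge0$ and $R_{s-1}>0$, so $\Phi_k>0$. If $e=-2$, then $R$ is a positive combination of the polynomials $y^h(1-2y+y^2)$ with $h=s-1,s+1,\dots$. Each one with $h<k$ contributes to $\Phi_k$ an initial part of the sum $\beta_h-2\beta_{h+1}+\beta_{h+2}$. Every such part is positive, since $\beta_{h+1}/\beta_h=(h+1)/(m+h+2)<1/2$ for $h<m$.

In Eq. (11) we have $3l\le3s-3\le m$. The ratio of the magnitudes of terms $l$ and $l-1$ is

$$\frac{2l-1}{2l}\cdot\frac{m-l+1}{l-k}\ \ge\ \frac{m-l+1}{2l}>1. \tag{13}$$

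The alternating sum therefore has the sign of its last term, which is positive when $m-s$ is odd. This proves Eq. (12).

**Odd $n$.** For $n=2m-1$, apply Eq. (10) to $|\psi\rangle\otimes|0\rangle$. This state has the same $\pi_{ME}$ as $|\psi\rangle$. Its polynomial $U$ acquires a factor $x+y$, so its invariants are $C_j+C_{j-1}$ and $2S_{j-1}$. The constant term of $\pi_{ME}$ becomes $2^{-m}(\Phi_m+\frac12\Phi_{m-1})$. Whenever both parts of Eq. (12) hold, the coefficients of $C_1,\dots,C_{m-s}$ and of $S_1,S_3,\dots,S_{2s-3}$ are positive.

**Choice of $s$.** If $6\nmid n$, take $m=\lceil n/2\rceil$ and $m-s=2\lfloor n/6\rfloor+1$. Then $e\in\{2,0,-2\}$, and Eq. (12) applies.

If $n=6\mu$, the best codes have $S_0\ne0$, so we combine two identities to remove $S_0$. With $m=3\mu$, put

$$\tau_l=\gamma_l\binom ml,\qquad\lambda=\frac1{\tau_\mu}\sum_{l<\mu}(-1)^{\mu-1-l}\tau_l. \tag{14}$$

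Equation (13) with $k=0$ shows that $\tau_0<\dots<\tau_\mu$, so $0<\lambda<1$. Add Eq. (10) for $s=\mu$ and for $s=\mu+1$, with weights $1-\lambda$ and $\lambda$. These choices have $e=1$ and $e=-2$, so $C_1,\dots,C_{2\mu}$ receive positive coefficients. The coefficient of $S_{2k}$ is

$$\binom mk^{-1}\sum_{l<\mu}(-1)^{\mu-1-l}\tau_lh_l,\qquad h_l=\binom\mu k-\binom lk.$$

It vanishes for $k=0$. For $1\le k\le\mu$, the sequence $h_l$ is concave, positive for $l<\mu$, and zero at $l=\mu$. Hence $h_{l-1}\le2h_l$ for $1\le l<\mu$. In the same range $m\ge3l+3$, so

$$\frac{\tau_l}{\tau_{l-1}}\ge\frac{(2l-1)(2l+4)}{2l^2}>2.$$

Thus $\tau_lh_l$ increases strictly with $l$, and the coefficient of $S_{2k}$ is positive. We have proved the following criterion.

**Theorem 1.** *Let $n\ge7$ and $m=\lceil n/2\rceil$. Every pure $n$-qubit state satisfies $\pi_{ME}\ge B_n$, with $B_n$ given by Eqs. (8), (9) and (14) as follows.*

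*(a) If $6\nmid n$, set $r=2\lfloor n/6\rfloor+1$ and $s=m-r$. Then*

$$B_n=2^{-m}\Phi_m\quad(n\text{ even}),\qquad B_n=2^{-m}\big(\Phi_m+\tfrac12\Phi_{m-1}\big)\quad(n\text{ odd}).$$

*Equality holds if and only if the state is $r$-uniform and $S_j=0$ for all $j<n-2r$.*

*(b) If $n=6\mu$, then*

$$B_n=2^{-m}\big[(1-\lambda)\,\Phi_m|_{s=\mu}+\lambda\,\Phi_m|_{s=\mu+1}\big].$$

*Equality holds if and only if the state is $2\mu$-uniform and $S_2=S_4=\dots=S_{2\mu}=0$.*

For nine qubits the identity reads

$$\pi_{ME}=\frac1{14}+\frac{64C_1+22C_2+6C_3+8S_1}{2016},$$

which is Eq. (7) of Ref. [5]. For sixteen qubits, $R=480y^2(1+6y^2+21y^4+\cdots)$, and

$$\pi_{ME}=\frac1{156}+\frac{330C_1+133C_2+57C_3+15C_4+5C_5+60S_0+17S_2+3S_4}{102960}. \tag{15}$$

Product and GHZ states provide a check of Eq. (15). A product state has $C_j=\binom{16}{j}$ and $S_0=S_2=S_4=0$, which gives $\pi_{ME}=1$. The GHZ state has $C_1=C_3=C_5=0$, $S_0=1$, $C_2=S_2=120$ and $C_4=S_4=1820$, which gives $\pi_{ME}=1/2$.

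## 3. Maximally Entangled States of up to Thirty Qubits

A stabilizer state corresponds to a self-dual additive code $\mathcal C$ over $GF(4)$, and $C_j$ counts its words of weight $j$ [13]. Let $\langle v,c\rangle\in\{0,1\}$ record whether two Pauli strings anticommute. The shadow of $\mathcal C$ is the coset

$$\{v:\ \langle v,c\rangle\equiv\mathrm{wt}(c)\ (\mathrm{mod}\ 2)\ \text{for all }c\in\mathcal C\},$$

and $S_j$ counts its vectors of weight $j$ [11,12]. Theorem 1(a) is therefore saturated by any code with distance at least $r+1$ and shadow weights at least $n-2r$.

**The sizes 10–12, 16–18 and 28–30.** For $\mu=2,3,5$ there is a self-dual code $\mathcal C$ of length $6\mu$ and distance $2\mu+2$ with all weights even. These are the dodecacode and the Hermitian self-dual $[18,9,8]$ and $[30,15,12]$ codes [13,14]. Such a code is its own shadow, so it saturates Theorem 1(b).

Now measure the last $\nu=1$ or $2$ qubits in the $Z$ basis. The remaining state has the code

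$$\mathcal C'=\{c:\ (c,z)\in\mathcal C\text{ for some }z\in\{I,Z\}^\nu\}.$$

Consider also the set $\mathcal S'=\{v:(v,w)\in\mathcal C\text{ for some }w\in\{X,Y\}^\nu\}$. Since $\mathcal C$ is self-dual with distance greater than $\nu$, all patterns on the last $\nu$ sites occur equally often, and deleting those sites is injective. Both sets thus have $2^{6\mu-\nu}$ elements. Moreover,

$$\langle v,c\rangle=\langle w,z\rangle\equiv\mathrm{wt}(z)\equiv\mathrm{wt}(c)\pmod 2,$$

so $\mathcal S'$ is the shadow of $\mathcal C'$. All vectors of $\mathcal S'$, and all nonzero words of $\mathcal C'$, have weight at least $2\mu+2-\nu$. For $n=6\mu-\nu$ we have $r=2\mu-1$ and $n-2r=2\mu+2-\nu$. Hence Theorem 1(a) is saturated.

**The sizes 14 and 15.** A self-dual code of these lengths is called *s-extremal* if its distance $d$ and minimum shadow weight $d'$ satisfy $2d+d'=n+2$ [15]. Such codes exist with $d=6$ at both lengths [16]. They have $d'=4$ and $5$, as Theorem 1(a) requires with $r=5$.

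**The size 21.** We use the cyclic $[[21,0,8]]$ code of Ref. [13]. Write a vector $\omega a+b$ as a pair $(a,b)$ of binary polynomials modulo $x^{21}-1$. The code is spanned by the shifts of $(p,q)$ and $(0,f\cdot(1+x^7+x^{14}))$, where

$$p=1+x+x^3,\qquad f=1+x^2+x^3+x^4,$$
$$q=1+x+x^2+x^6+x^7+x^8+x^9+x^{11}+x^{13}+x^{14}+x^{16}+x^{17}.$$

The generators have weights 13 and 12. Here $r=7$ and all shadow weights are odd, so it suffices to exclude a shadow vector $v=(a,b)$ of weight at most 5.

Group the sites into seven columns by their residue modulo 7, and let $\bar a,\bar b$ be the reductions modulo $x^7-1$. The shadow condition for the second generator places $\bar a$ in the Hamming code generated by $p$. Since $\bar q=f$, the condition for the first generator, summed over shifts by 0, 7 and 14, says that $\bar b$ has odd overlap with every shift of $p$. Thus $\bar b$ is an odd-weight Hamming word. It cannot have weight 7, so after a shift its support is $L=\{1,2,4\}$.

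Next substitute $x=\eta z$, where $\eta^2+\eta+1=0$ and $z^7=1$, and denote the images by $\hat a,\hat b$. The coefficients $\hat a_j,\hat b_j$ depend only on column $j$. If that column has a single nonzero entry, then $(\hat a_j,\hat b_j)$ is a nonzero multiple of $(\bar a_j,\bar b_j)$. Put

$$G=\eta(z+z^2+z^4)+\eta^2(z^3+z^5+z^6).$$

Its inverse $G^*$ is obtained by exchanging $\eta$ and $\eta^2$. The second generator maps to zero. For the first, $\hat p=1+\eta z+z^3$ and $\hat q=z+\eta^2(z^3+z^4+z^6)$ satisfy $\hat p=G\hat q$. Since $(1+x^7)v$ is a codeword and $1+\eta\neq0$, we obtain $\hat a=G\hat b$. There are three cases.

1. Suppose $\bar a\notin\{0,\bar b\}$. The two supports then cover exactly five columns, each with one entry of $v$, and $\bar a$ meets $L$ in one or two points. Hence $\hat b$ has support $L$, and $\hat a_j=\hat b_j$ for some but not all $j\in L$. But $\hat a=G\hat b$ gives $\hat a_2+\hat b_2=\eta(\hat a_1+\hat b_1)$ and $\hat a_4+\hat b_4=\eta^2(\hat a_1+\hat b_1)$, a contradiction.

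2. Suppose $v$ lies within the columns $L$. With $\Sigma=\hat b_1+\hat b_2+\hat b_4$, the vanishing coefficients $\hat a_0,\hat a_3,\hat a_5,\hat a_6$ equal $\eta^2\Sigma$, $\eta\Sigma+\hat b_4$, $\eta\Sigma+\hat b_2$, $\eta\Sigma+\hat b_1$. So $\hat b=0$. This is impossible, because some column of $L$ has a single entry.

3. Otherwise $\bar a\in\{0,\bar b\}$, and $v$ has one entry in each column of $L$ and two in one further column. Then $\hat b$ has weight 3 or 4, and either $\hat a$ or $\hat a+\hat b$ has weight at most 1. In the first event, $\hat b=G^*\hat a$ has weight 0 or 6. In the second, $\hat a+\hat b=(1+G)\hat b$ vanishes at $z=1$ and is therefore zero. Since $(1+G^*)(1+G)=z+\dots+z^6$, all seven coefficients of $\hat b$ are then equal. Both conclusions contradict the weight of $\hat b$.

The code therefore saturates Theorem 1(a). Evaluating $B_n$ at all these sizes gives the following result.

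**Theorem 2.** *The minimum of $\pi_{ME}$ over all pure $n$-qubit states has the values below, and every MMES is $k$-uniform. For $n=11,12,17,18,29,30$, every $k$-uniform state is conversely an MMES.*

| $n$ | $\min\pi_{ME}$ | $k$ | $n$ | $\min\pi_{ME}$ | $k$ |
|---|---|---|---|---|---|
| 10 | 1/21 | 3 | 17 | 1/208 | 6 |
| 11 | 1/28 | 4 | 18 | 7/2288 | 7 |
| 12 | 5/224 | 5 | 21 | 339/268736 | 7 |
| 14 | 331/27456 | 5 | 28 | 73/671232 | 9 |
| 15 | 1/104 | 5 | 29 | 73/894976 | 10 |
| 16 | 1/156 | 5 | 30 | 1619/30429184 | 11 |

The entries with $n\le12$ are included for comparison with Refs. [7,8], and no priority is claimed for them.

It remains to prove the equivalence at the six listed sizes. We compare an arbitrary state with the code state. By Eq. (5), $C_0,\dots,C_j$ determine $g_m,\dots,g_{m-j}$.

Let $n=6\mu$. An MMES shares $g_\mu,\dots,g_m$ with the code state. For both states, Eq. (6) gives $(-1)^{m-l}g_l=\binom mlS_0$ for $l\le\mu$. They therefore share $S_0$ and all $g_l$, so the MMES is $(2\mu+1)$-uniform. Conversely, a $(2\mu+1)$-uniform state shares with the code state the value of

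$$\frac{g_\mu}{\binom m\mu}+\frac{g_{\mu-1}}{\binom m{\mu-1}}=\sum_{k=1}^{\mu}\binom{\mu-1}{k-1}\binom mk^{-1}S_{2k}.$$

That value is zero, so the equality condition holds.

Let $n=6\mu-1$, and append $|0\rangle$. The equality condition fixes $g_l$ for $l>\mu$ and forces $g_l=0$ for $l\le\mu$. Every MMES thus has the invariants of the code state, which is $2\mu$-uniform. Conversely, a $2\mu$-uniform state shares $g_\mu=0$ with the code state, and Eq. (6) makes the required shadow coefficients vanish.

## 4. Maximally Entangled States of Many Qubits

Let $H_n=2^{-\lfloor n/2\rfloor}+2^{-\lceil n/2\rceil}$. The Haar average of $\pi_{ME}$ is $H_n2^n/(2^n+1)$ [17], and this bounds the minimum from above.

For a lower bound, let $n\ge7$ and $m=\lceil n/2\rceil$, and choose $s\ge1$ so that $e=m+1-3s\in\{0,2,4\}$. Then $m-s$ is odd, $s\ge n/6-1$, and all $R_k\ge0$. For either parity of $n$, Eqs. (10) and (12) give

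$$\pi_{ME}\ge\tfrac12H_n\Phi_{m-1}. \tag{16}$$

We have $\beta_k=\int_0^1y^k(1-y)^mdy$. Monotone convergence and the substitution $w=(1-3y)/(1+y)$ give

$$\sum_{k=0}^\infty R_k\beta_k=s\gamma_s\int_0^1\frac{u^s\,dy}{y(1-y)}=2s\gamma_s\int_{-1}^1(1-w^2)^{s-1}dw=2.$$

Thus $2-\Phi_{m-1}$ is the tail $k\ge m-1$ of this series. In Eq. (8), write $(1-y)^{-e}=(1+y)^e(1-y^2)^{-e}$. The polynomial $y^{s-1+2i}(1+y)^e$ reaches degree $m-1$ only if $i\ge s$. Since $\beta_k$ decreases,

$$2-\Phi_{m-1}\le2^e\sum_{i\ge s}t_i,\qquad t_i=2^ss\binom{2s}{s}\binom{2s+e-1+i}{i}\beta_{s-1+2i}. \tag{17}$$

For $i\ge s$,

$$\frac{t_{i+1}}{t_i}=\frac{(2s+e+i)(s+2i)(s+2i+1)}{(i+1)(4s+e+2i)(4s+e+2i+1)}\le\frac{(s+2i)(s+2i+1)}{2(i+1)(4s+2i+1)}\le\frac{i-s/8}{i+1}.$$

The first inequality is $(N+2e)(N+1)\le(N+e)(N+e+1)$ with $N=4s+2i$. The second is equivalent to $14i\ge8s+5$. Hence $(s/8)t_i\le it_i-(i+1)t_{i+1}$, and summation gives $\sum_{i\ge s}t_i\le8t_s$.

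The first term is

$$t_s=\frac{2^s}{3}\binom{2s}{s}\binom{3s+e-1}{s}\Big/\binom{6s+e-1}{3s}.$$

Increasing $e$ by one multiplies it by $(3s+e)^2/[(2s+e)(6s+e)]<1$, so it is largest at $e=0$. We use the standard Stirling bounds

$$\binom{2s}{s}\le\frac{4^s}{\sqrt{3s}},\qquad\binom{3s}{s}\le\frac{(27/4)^s}{2\sqrt s},\qquad\binom{6s}{3s}\ge\frac{64^s}{2\sqrt{3s}}.$$

They give

$$t_s\le\frac49\,2^s\binom{2s}{s}\binom{3s}{s}\Big/\binom{6s}{3s}\le\frac{4}{9\sqrt s}\Big(\frac{27}{32}\Big)^s.$$

By Eq. (17), $1-\frac12\Phi_{m-1}\le64t_s$. Inserting this into Eq. (16) proves the following.

**Theorem 3.** *For every $n\ge7$,*

$$1-\varepsilon_n\ \le\ \frac{\min_\psi\pi_{ME}}{H_n}\ \le\ 1-\frac1{2^n+1},\qquad\varepsilon_n=\frac{29}{\sqrt{n/6-1}}\Big(\frac{27}{32}\Big)^{n/6-1}. \tag{18}$$

As an application, consider the threshold entanglement sharing (TES) states of Ref. [10]. These are pure states whose $\lfloor n/2\rfloor$-qubit marginals are all absolutely separable. That work proves that a TES state with $n\ge6$ has $2^{\lfloor n/2\rfloor}\pi_{ME}\le4/3$. It excludes TES states for $26\le n\le200$, and suggests that none exists for any $n\ge26$.

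For $n>200$ we have $\varepsilon_n<(29/\sqrt{32})(27/32)^{32}<0.04$. Equation (18) then gives

$$2^{\lfloor n/2\rfloor}\pi_{ME}\ge\tfrac32(1-\varepsilon_n)>\tfrac43.$$

Together with the finite range in Ref. [10], this shows that *TES states do not exist for any $n\ge26$.* The limit in Ref. [8], by itself, gives this conclusion only beyond an unspecified size.

## 5. Discussions and Conclusions

The nine-qubit criterion is one case of Eq. (10), which gives a lower bound and its equality condition for every $n\ge7$. The bound is the exact minimum for $n=14$–$18$, $21$ and $28$–$30$. At each of these sizes a stabilizer state is optimal among all pure states. For large $n$, no state improves on the random-state purity by more than an exponentially small fraction.

The proof uses only constraints that appear in the linear program of Ref. [10], so $B_n$ cannot exceed the values computed there for $n\le200$. What it adds is a formula for all $n$, together with attainment and a characterization of the minimizers at the sizes in Theorem 2.

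The bound is not always attained, as seven qubits show [6]. The sizes $13$, $19$, $20$ and $22$–$27$, and those above $30$, are not settled here. By the argument of Section 3, an even $[[24,0,10]]$ code would settle $n=22,23,24$. The true exponential rate in Eq. (18) also remains open.
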